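# EMBEDDING BORDERED RIEMANN SURFACES IN THE AFFINE PLANE BY SHEARS AND REFLECTION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Which open Riemann surfaces can be realized as closed smooth complex curves in $\mathbb C^2$? The first hyperbolic examples were the disc (Kasahara and Nishino, see [Ste]), the annuli (Laufer [Lau]) and the punctured disc (Alexander [Ale]). Globevnik and Stensønes [GS] settled the case of finitely connected plane domains without point boundary components. Černe and Forstnerič [ČF] then found a nonempty open set of embeddable complex structures on every bordered surface. Later Forstnerič and Wold [FW], building on [Wol], showed that the interior of a bordered Riemann surface embeds properly as soon as the compact surface embeds at all.

This paper gives a short proof of the main theorem of [ČF]. The proper embedding is obtained by iterating one explicit formula, and the only substantial input to the iteration is the Runge–Mergelyan theorem.

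Throughout, $\mathcal R$ is a compact, connected, orientable smooth surface of genus $\gamma$ whose boundary $b\mathcal R$ consists of $m\ge1$ curves. Its interior is $\mathcal R^\circ$, and we put $\hat\gamma=2\gamma+m-1$. Fix $0<\alpha<1$. Let $\mathcal J^\alpha$ be the space of endomorphisms $J$ of $T\mathcal R$ of class $\mathcal C^\alpha$ with $J^2=-\mathrm{Id}$, in the $\mathcal C^\alpha$ topology. The *moduli space* $\mathcal M(\mathcal R)$ is its quotient by the $\mathcal C^{1,\alpha}$ diffeomorphisms of $\mathcal R$, with the quotient topology.

Once a structure $J$ is chosen, $\mathcal A^1(\mathcal R)$ denotes the $\mathcal C^1$ functions on $\mathcal R$ that are holomorphic in $\mathcal R^\circ$. An *embedding* of $\mathcal R$ will mean an injective immersion $\mathcal R\to\mathbb C^2$ with components in $\mathcal A^1(\mathcal R)$. As $\mathcal R$ is compact, being an injective immersion is an open condition in the $\mathcal C^1$ topology. A nonconstant $f\in\mathcal A^1(\mathcal R)$ is *inner* if $|f|=1$ on $b\mathcal R$. In that case $|f|<1$ in $\mathcal R^\circ$, and $\deg f$ is the number of zeros of $f$, or equivalently its total winding number along $b\mathcal R$.

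**Definition 1** ([ČF]). *The surface $(\mathcal R,J)$ is of class $\mathcal F$ if it has an embedding $(f,g)$ in which $f$ is inner and $\deg f\ge\hat\gamma$.*

The class contains surfaces of every topological type. Section 2 exhibits them by equations.

**1.1 Theorem.** *Every bordered surface $\mathcal R$ carries a complex structure of class $\mathcal F$.*

The central result, proved in section 3, needs no assumption on the degree.

**1.2 Theorem.** *Let $F=(f,g)$ be an embedding of a bordered Riemann surface $\mathcal R$, with $f$ inner. Then $F$ can be approximated, uniformly on compact sets in $\mathcal R^\circ$, by proper holomorphic embeddings $\mathcal R^\circ\to\mathbb C^2$.*

*Example* (as in [ČF]). Let $\gamma=0$ and let $J$ be arbitrary. Capping the boundary curves with discs gives the Riemann sphere, so some $g\in\mathcal A^1(\mathcal R)$ embeds $\mathcal R$ in $\mathbb C$. Every bordered Riemann surface has an inner function $f$ by Ahlfors [Ahl]. It winds positively along each boundary curve, so $\deg f\ge m>\hat\gamma$. The pair $(f,g)$ proves the following statement, which with theorem 1.2 gives the theorem of [GS].

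**1.3 Corollary.** *On a planar bordered surface every complex structure is of class $\mathcal F$.*

*Sketch of proof of theorem 1.2.* For $s<1$ and large $N$, the shear $(f,g)\mapsto(f,\,g+(f/s)^N)$ makes the second component large on $b\mathcal R$ and hardly changes it where $|f|\le r<s$. One would like to exchange the components and repeat. The obstacle is that the new component does not have constant modulus on $b\mathcal R$.

Let $g^*$ be the Schwarz reflection of $g$ and put $E=1+s^Ng^*f^N$. We apply the shear to the pair $(fE^{-1/N},\,g/E)$ instead. After a Runge approximation of $g$, this pair is holomorphic and $\mathcal C^1$-close to $(f,g)$, so it is still an embedding. The new second component is
$$\frac{g+(f/s)^N}{1+s^Ng^*f^N},$$
and its modulus on $b\mathcal R$ is exactly $s^{-N}$. The step can therefore be repeated indefinitely, on the same Riemann surface. ∎

Section 4 treats small changes of the complex structure.

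**1.4 Theorem.** *The structures of class $\mathcal F$ form an open subset of $\mathcal J^\alpha$.*

Class $\mathcal F$ is invariant under biholomorphisms. Hence the set in theorem 1.4 is the full preimage of its image $\mathcal F(\mathcal R)\subset\mathcal M(\mathcal R)$, and this image is open. Statements 1.1–1.4 thus give theorem 1.5 of [ČF] in full.

**1.5 Main Theorem.** *For every bordered surface $\mathcal R$, the set $\mathcal F(\mathcal R)$ is a nonempty open subset of $\mathcal M(\mathcal R)$. If $[J]\in\mathcal F(\mathcal R)$, then $(\mathcal R^\circ,J)$ embeds properly holomorphically in $\mathbb C^2$. If $\mathcal R$ is a finitely connected plane domain, then $\mathcal F(\mathcal R)=\mathcal M(\mathcal R)$.*

*Comments regarding earlier proofs.* The embedding in [ČF], like that in [ČG], has two ingredients. One is a Fatou–Bieberbach construction with $\mathcal C^3$ control of the boundary (see [Stn], [Glo], [ČG]). The other is a nonlinear Riemann–Hilbert problem that attaches the curve to that boundary. The theorem of [FW] is more general than theorem 1.2 and is not reproved here. Its proof uses the exposing of boundary points, a splitting theorem for biholomorphic maps, polynomial hulls of curves, and Andersén–Lempert theory. None of these tools enters our proof of theorem 1.2.

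Two ideas in section 3 are borrowed. Shearing alternately in the two coordinates by high powers comes from [GS], [Stn] and [Glo]. Quotients of the form $(P+z^N)/(1+P^*z^N)$ are the classical device for proving Carathéodory's theorem on approximation by inner functions; see [Pfi], [Rud, Theorem 5.5.1] and [Kne]. What appears to be new is that such a quotient is exactly a shear of a nearby embedding. This preserves injectivity and the boundary condition at the same time.

The examples in section 2 replace the elimination of singularities used in [ČF]. (For existence on arbitrary open orientable surfaces, see [AL].) Section 4 follows the linearization in [ČF], but works with a single quadratic map between fixed Banach spaces. The linear statement required there is a case of Koppelman's theorem [Kop], and we include a proof by the standard doubling method (compare [HLS]).

*Classical facts used.* We rely on the following.

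**(A) The double.** For $J\in\mathcal J^\alpha$, the surface $(\mathcal R,J)$ has holomorphic charts of class $\mathcal C^{1,\alpha}$ up to the boundary (Korn–Lichtenstein and Kellogg–Warschawski; see [Vek], [Pom]). Passing to these charts does not change the spaces of $\mathcal C^1$ and $\mathcal C^{1,\alpha}$ functions or of $\mathcal C^\alpha$ tensors. The double $\widehat{\mathcal R}=\mathcal R\cup\sigma(\mathcal R)$ is a compact Riemann surface of genus $\hat\gamma$, with an antiholomorphic involution $\sigma$ whose fixed set is $b\mathcal R$. We write
$$h^*=\overline{h\circ\sigma},\qquad\text{so that } h^*=\bar h \text{ on } b\mathcal R.$$
By Schwarz reflection, an inner function $f$ extends meromorphically to $\widehat{\mathcal R}$ with $f^*=1/f$.

**(B) Runge–Mergelyan.** Given $q\in\widehat{\mathcal R}\setminus\mathcal R$, every function in $\mathcal A^1(\mathcal R)$ is a $\mathcal C^1(\mathcal R)$-limit of meromorphic functions on $\widehat{\mathcal R}$ with no pole other than $q$. Indeed, Mergelyan's theorem in its $\mathcal C^1$ form gives approximation by functions holomorphic near $\mathcal R$ [FFW, sect. 4]. Runge's theorem with prescribed poles [Roy, Theorem 10], [FFW, Theorem 4] then applies, because $\widehat{\mathcal R}\setminus\mathcal R$ is connected.

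The next three facts are needed only in section 4.

**(C) Riemann–Roch.** A holomorphic line bundle $L\to\widehat{\mathcal R}$ of degree greater than $2\hat\gamma-2$ has $H^1(\widehat{\mathcal R},L)=0$ [For, §17]. Consequently every $L$-valued $(0,1)$-form of class $\mathcal C^\alpha$ is $\bar\partial$ of a $\mathcal C^{1,\alpha}$ section.

**(D) The disc.** Let $\eta$ be a $\mathcal C^\alpha$ form of type $(0,1)$ on the closed unit disc, and let $u$ be a real $\mathcal C^{1,\alpha}$ function on the circle. The Cauchy transform and the Schwarz integral give $h\in\mathcal C^{1,\alpha}$ with $\bar\partial h=\eta$ in the disc and $\operatorname{Re}h=u$ on the circle [Vek].

**(E) Open mapping.** A $\mathcal C^1$ map of Banach spaces whose derivative at $x$ is surjective sends every neighborhood of $x$ onto a neighborhood of the image of $x$ [Gra].

## 2. Proof of theorem 1.1.

Take a polynomial $P$ of degree $2\gamma+1$ with simple zeros. The smooth affine curve $y^2=P(x)$ is the complement of one point $\infty$ in a compact Riemann surface $Y$ of genus $\gamma$, and $x$ has a double pole at $\infty$.

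Choose $m-1$ points $a_j=(x_j,y_j)$ on this curve, with the $x_j$ distinct and all $y_j\ne0$. Let $S$ be a polynomial with $S(x_j)=y_j$, and put
$$Q(x)=\prod_{j=1}^{m-1}(x-x_j),\qquad w=\frac{y+S(x)}{Q(x)}.$$
The function $Q(x)$ has simple zeros at the points $(x_j,\pm y_j)$. The numerator vanishes at $(x_j,-y_j)$ and not at $a_j$. Thus $w$ has a pole at each $a_j$ and is holomorphic on $X=Y\setminus\{\infty,a_1,\dots,a_{m-1}\}$. Since $y=Q(x)w-S(x)$, the map $(w,x)\colon X\to\mathbb C^2$ is an injective immersion.

For large $n$, the function $h=w+x^n$ has a pole of order $2n\ge\hat\gamma$ at $\infty$. Its other poles are the points $a_j$, and $(h,x)$ is again an injective immersion of $X$.

For large $M$, the set $\{|h|>M\}\subset Y$ consists of $m$ smoothly bounded discs with disjoint closures, one around each pole. Its complement $\mathcal R_0$ has genus $\gamma$ and $m$ boundary curves, so it is diffeomorphic to $\mathcal R$. The pair $(h/M,x)$ is an embedding of $\mathcal R_0$. Its first component is inner, and has degree at least $2n\ge\hat\gamma$ because $h$ has as many zeros as poles. Pulling the complex structure back to $\mathcal R$ proves the theorem. ∎

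## 3. Shears that preserve inner functions.

This section contains the proof of theorem 1.2. We use the norm $|(z,w)|=\max(|z|,|w|)$ on $\mathbb C^2$.

**3.1 Proposition.** *Let $(f,g)$ be an embedding of $\mathcal R$ such that $f/\rho$ is inner for some $\rho>0$. Let $0<r<\rho$, $\epsilon>0$ and $M>0$. Then there is an embedding $(\tilde f,\tilde g)$ of $\mathcal R$ such that*

(a) *$|\tilde f-f|<\epsilon$ on $\mathcal R$;*

(b) *$|\tilde g-g|<\epsilon$ on $\{x\in\mathcal R:|f(x)|\le r\}$;*

(c) *$\tilde g/\tilde\rho$ is inner for some $\tilde\rho>M$.*

The same statement holds with the two components interchanged. We first deduce the theorem.

*Proof of theorem 1.2.* Fix a compact set $K_{-1}\subset\mathcal R^\circ$ and a number $0<\epsilon_{-1}\le1$. We construct embeddings $F_n$, $n\ge0$, each having a component $u_n$ such that $u_n/\rho_n$ is inner for some $\rho_n>n$. Start with $F_0=F$, $u_0=f$ and $\rho_0=1$.

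Suppose that $F_n$ has been found. For $n<r_n<\rho_n$, the set
$$K_n=\{x\in\mathcal R:|u_n(x)|\le r_n\}$$
is compact in $\mathcal R^\circ$. Take $r_n$ so close to $\rho_n$ that the interior of $K_n$ contains $K_{n-1}$ and all points at distance at least $2^{-n}$ from $b\mathcal R$ (in a fixed metric).

By the Cauchy estimates we can choose $0<\epsilon_n<\epsilon_{n-1}/2$ with the following property: every holomorphic map $\mathcal R^\circ\to\mathbb C^2$ that is within $2\epsilon_n$ of $F_n$ on $K_n$ is an injective immersion on $K_{n-1}$.

Apply proposition 3.1 with $u_n$ in the role of $f$, and with $r=r_n$, $\epsilon=\epsilon_n$, $M=n+1$. By (c), the resulting embedding $F_{n+1}$ continues the induction. By (a) and (b),
$$|F_{n+1}-F_n|<\epsilon_n\ \text{ on }K_n,\qquad |F_{n+1}|>n-\epsilon_n\ \text{ on }\mathcal R\setminus K_n.\tag{3.1}$$
The second inequality holds because $|u_n|>n$ outside $K_n$, and this component changes by less than $\epsilon_n$ on all of $\mathcal R$.

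The sets $K_n$ exhaust $\mathcal R^\circ$. Hence the maps $F_n$ converge locally uniformly to a holomorphic map $G\colon\mathcal R^\circ\to\mathbb C^2$, and $|G-F_n|<2\epsilon_n$ on $K_n$. By the choice of the $\epsilon_n$, the map $G$ is an injective immersion, and $|G-F|<\epsilon_{-1}$ on $K_{-1}$. On $K_{n+1}\setminus K_n$, (3.1) gives
$$|G|>n-\epsilon_n-2\epsilon_{n+1}>n-1.$$
So $G$ is proper. ∎

*Proof of proposition 3.1.* After rescaling the first coordinate we may take $\rho=1$. Let $a\in\mathcal R^\circ$ be a zero of $f$. By (B), a $\mathcal C^1$-small change of $g$ makes it meromorphic on $\widehat{\mathcal R}$ with no pole other than $\sigma(a)$, and keeps $(f,g)$ an embedding. It suffices to treat this case. Now $g^*$ has no pole other than $a$, so $g^*f^k$ is holomorphic on a neighborhood of $\mathcal R$ for some $k\in\mathbb N$.

Fix $s$ with $r<s<1$. For $N>k$ the function
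$$E=E_N=1+s^Ng^*f^N=1+s^N(g^*f^k)f^{N-k}$$
is holomorphic near $\mathcal R$. Since $|f|\le1$ on $\mathcal R$, we have
$$\|E-1\|_{\mathcal C^1(\mathcal R)}=O(Ns^N)\longrightarrow0\qquad(N\to\infty).$$
For large $N$, the principal branch of $E^{-1/N}$ is therefore defined on $\mathcal R$, and
$$\bigl(fE^{-1/N},\ g/E\bigr)\longrightarrow(f,g)\quad\text{in }\mathcal C^1(\mathcal R).\tag{3.2}$$
In particular, the pair on the left is an embedding for large $N$. Composing it with the automorphism $(z,w)\mapsto(z,\,w+(z/s)^N)$ of $\mathbb C^2$ gives the embedding
$$\tilde f=fE^{-1/N},\qquad \tilde g=\frac{g+(f/s)^N}{E}.$$
For large $N$, property (a) follows from (3.2). So does (b), because $|f/s|^N\le(r/s)^N\to0$ on $\{|f|\le r\}$.

On $b\mathcal R$ we have $g^*=\bar g$ and $f\bar f=1$, whence
$$E=s^Nf^N\cdot\overline{\bigl(g+(f/s)^N\bigr)}.$$
Therefore $|\tilde g|=s^{-N}$ on $b\mathcal R$. Moreover $s^N\tilde g/f^N\to1$ uniformly on $b\mathcal R$. For large $N$, the function $s^N\tilde g$ is thus inner of degree $N\deg f$. This gives (c) with $\tilde\rho=s^{-N}$. ∎

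*Remark.* The embedding $(s^N\tilde g,\tilde f)$ has an inner first component of arbitrarily large degree. So the degree condition can be omitted from definition 1 without changing the class $\mathcal F$.

## 4. Inner functions under a change of complex structure.

It remains to prove theorem 1.4. Fix $J_0\in\mathcal J^\alpha$. The operators $\partial$ and $\bar\partial$, the types of forms, and the double all refer to $J_0$.

**4.1 Proposition.** *Let $f$ be an inner function on $(\mathcal R,J_0)$ with $\deg f\ge\hat\gamma$. For every $(0,1)$-form $\omega$ of class $\mathcal C^\alpha$ on $\mathcal R$ and every real function $u\in\mathcal C^{1,\alpha}(b\mathcal R)$, there is $k\in\mathcal C^{1,\alpha}(\mathcal R)$ with*
$$\bar\partial k=\omega\ \text{ on }\mathcal R,\qquad\operatorname{Re}(k/f)=u\ \text{ on }b\mathcal R.$$

Again we derive the theorem first.

*Proof of theorem 1.4.* Let $(f,g)$ be an embedding of $(\mathcal R,J_0)$ as in definition 1. By (A) and (B), we may assume that both components are holomorphic near $\mathcal R$.

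For $J$ near $J_0$, the bundle of $(1,0)$-covectors of $J$ is the graph of a complex linear bundle map $\mu_J\colon\Lambda^{1,0}\to\Lambda^{0,1}$, the Beltrami coefficient of $J$. It is of class $\mathcal C^\alpha$ and tends to $0$ in this norm as $J\to J_0$. A function $h$ is $J$-holomorphic exactly when $\bar\partial h=\mu_J\partial h$.

For bundle maps $\mu$ of class $\mathcal C^\alpha$ and functions $a,b\in\mathcal C^{1,\alpha}(\mathcal R)$, define
$$\Phi(\mu,a,b)=\Bigl(\mu,\ \ \bar\partial a-\mu\,\partial a,\ \ \bigl(|a|^2-1\bigr)\big|_{b\mathcal R},\ \ \bar\partial b-\mu\,\partial b\Bigr).$$
The second and fourth entries lie in the space of $\mathcal C^\alpha$ forms of type $(0,1)$, and the third lies in $\mathcal C^{1,\alpha}(b\mathcal R,\mathbb R)$. Thus $\Phi$ is a continuous quadratic map of real Banach spaces. It vanishes at $(0,f,g)$, and its derivative there is
$$(\nu,k,l)\longmapsto\Bigl(\nu,\ \ \bar\partial k-\nu\,\partial f,\ \ 2\operatorname{Re}(k/f)\big|_{b\mathcal R},\ \ \bar\partial l-\nu\,\partial g\Bigr).$$
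This is surjective: $\nu$ is prescribed by the first entry, and proposition 4.1 then supplies $k$ and $l$.

By (E), for all $J$ sufficiently close to $J_0$ the equation
$$\Phi(\mu_J,f_J,g_J)=(\mu_J,0,0,0)$$
has a solution $(f_J,g_J)$ in any prescribed $\mathcal C^{1,\alpha}$-neighborhood of $(f,g)$. Both functions are $J$-holomorphic, and $|f_J|=1$ on $b\mathcal R$. If the neighborhood is small, then $(f_J,g_J)$ is an injective immersion and $f_J$ has the same winding number as $f$. Hence $(\mathcal R,J)$ is of class $\mathcal F$. ∎

*Proof of proposition 4.1.* Each boundary curve has a neighborhood in $\mathcal R$ that is conformally an annulus $\{t<|z|\le1\}$ and contains no zero of $f$. Apply (D) with the data $u$ and $\omega/f$, the latter cut off away from $|z|=1$. Multiply the solution by $f$ and by a cutoff function equal to $1$ near $|z|=1$. Summing over the boundary curves gives $k_0\in\mathcal C^{1,\alpha}(\mathcal R)$ with $\bar\partial k_0=\omega$ near $b\mathcal R$ and $\operatorname{Re}(k_0/f)=u$ on $b\mathcal R$. Subtracting $k_0$, we may assume that $u=0$ and that $\omega$ has compact support in $\mathcal R^\circ$. Extend $\omega$ by zero to $\widehat{\mathcal R}$.

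Choose a $\sigma$-invariant open neighborhood $W$ of $b\mathcal R$ that misses the support of $\omega$ and the zeros and poles of $f$. Let $L\to\widehat{\mathcal R}$ be the line bundle whose sections are the pairs $(k_1,k_2)$ of functions, on $\mathcal R\cup W$ and $\sigma(\mathcal R)\cup W$ respectively, with
$$k_1=f^2k_2\quad\text{on }W.$$
The holomorphic section $(f^2,1)$ has $2\deg f$ zeros, so $\deg L\ge2\hat\gamma$.

The pair $(\omega,0)$ is an $L$-valued $(0,1)$-form. By (C), there is a $\mathcal C^{1,\alpha}$ section $(k_1,k_2)$ with $\bar\partial k_1=\omega$ and $\bar\partial k_2=0$. Then $k_2^*$ is holomorphic on $\mathcal R\cup W$, so $k=k_1-k_2^*$ satisfies $\bar\partial k=\omega$. On $b\mathcal R$,
$$k/f=fk_2-\overline{fk_2},$$
which is purely imaginary. This proves the proposition and completes the proof of theorem 1.5. ∎

## References.

[Ahl] L. Ahlfors: Open Riemann surfaces and extremal problems on compact subregions. Comment. Math. Helv. **24** (1950), 100–134.

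[AL] A. Alarcón, F. J. López: Proper holomorphic embeddings of Riemann surfaces with arbitrary topology into $\mathbb C^2$. J. Geom. Anal. **23** (2013), 1794–1805.

[Ale] H. Alexander: Explicit imbedding of the (punctured) disc into $\mathbb C^2$. Comment. Math. Helv. **52** (1977), 539–544.

[ČF] M. Černe, F. Forstnerič: Embedding some bordered Riemann surfaces in the affine plane. Math. Res. Lett. **9** (2002), 683–696.

[ČG] M. Černe, J. Globevnik: On holomorphic embedding of planar domains into $\mathbb C^2$. J. Anal. Math. **81** (2000), 269–282.

[FFW] J. E. Fornæss, F. Forstnerič, E. F. Wold: Holomorphic approximation: the legacy of Weierstrass, Runge, Oka–Weil, and Mergelyan. In: Advancements in Complex Analysis, Springer, Cham, 2020. arXiv:1802.03924.

[For] O. Forster: Lectures on Riemann Surfaces. Grad. Texts in Math. **81**, Springer, New York, 1981.

[FW] F. Forstnerič, E. F. Wold: Bordered Riemann surfaces in $\mathbb C^2$. J. Math. Pures Appl. **91** (2009), 100–114.

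[Glo] J. Globevnik: On Fatou–Bieberbach domains. Math. Z. **229** (1998), 91–106.

[GS] J. Globevnik, B. Stensønes: Holomorphic embeddings of planar domains into $\mathbb C^2$. Math. Ann. **303** (1995), 579–597.

[Gra] L. M. Graves: Some mapping theorems. Duke Math. J. **17** (1950), 111–114.

[HLS] H. Hofer, V. Lizan, J.-C. Sikorav: On genericity for holomorphic curves in four-dimensional almost-complex manifolds. J. Geom. Anal. **7** (1997), 149–159.

[Kne] G. Knese: Rational inner functions on the polydisk – a survey. arXiv:2409.14604.

[Kop] W. Koppelman: The Riemann–Hilbert problem for finite Riemann surfaces. Comm. Pure Appl. Math. **12** (1959), 13–35.

[Lau] H. B. Laufer: Imbedding annuli in $\mathbb C^2$. J. Analyse Math. **26** (1973), 187–215.

[Pfi] A. Pfister: Über das Koeffizientenproblem der beschränkten Funktionen von zwei Veränderlichen. Math. Ann. **146** (1962), 249–262.

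[Pom] Ch. Pommerenke: Boundary Behaviour of Conformal Maps. Springer, Berlin, 1992.

[Roy] H. L. Royden: Function theory on compact Riemann surfaces. J. Analyse Math. **18** (1967), 295–327.

[Rud] W. Rudin: Function Theory in Polydiscs. Benjamin, New York, 1969.

[Ste] J.-L. Stehlé: Plongements du disque dans $\mathbb C^2$. Séminaire P. Lelong (Analyse), Lecture Notes in Math. **275**, Springer, 119–130.

[Stn] B. Stensønes: Fatou–Bieberbach domains with $\mathcal C^\infty$-smooth boundary. Ann. of Math. (2) **145** (1997), 365–377.

[Vek] I. N. Vekua: Generalized Analytic Functions. Pergamon Press, Oxford, 1962.

[Wol] E. F. Wold: Embedding Riemann surfaces properly into $\mathbb C^2$. Internat. J. Math. **17** (2006), 963–974.
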